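\documentclass[conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dev}{\mathrm{dev}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{On the Limits of Optimality of Whittle's Index Policy for Minimizing the Age of Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A central entity schedules $\alpha N$ out of $N$ users over unreliable channels so as to minimize their average age. Whittle's index policy is known to be optimal as $N\to\infty$ under a recurrence assumption that has only been checked numerically. We settle whether this assumption can be removed. With two classes of users it can: the policy is asymptotically optimal for every $\alpha$, whether or not the age is truncated. In general it cannot. For every rational $\alpha\in(0,1)$, we construct an open set of networks with finitely many classes in which the long-run age per user exceeds the optimum by an amount that does not vanish as $N$ grows. This holds from every initial state and for every tie-breaking rule, although the optimal operating point is locally stable.
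\end{abstract}

\section{Introduction}
Monitoring and control applications need recent data from many devices that share few channels. The Age of Information (\textbf{AoI}) \cite{kaul} measures how old the receiver's data are. A basic problem is to choose, in each slot, which $M$ of $N$ users transmit over unreliable channels so that the average age is smallest. This is a restless bandit problem, and Kadota et al.\ \cite{kadota} proposed to treat it with Whittle's index policy \cite{whittle}.

Maatouk, Kriouile, Assaad and Ephremides \cite{maatouk} studied this policy with $K$ classes of users, ages truncated at $L$, and $N\to\infty$ with $\alpha=M/N$ fixed. They proved that the optimal operating point $z^*$ is locally stable. They deduced asymptotic optimality from all initial states under a recurrence assumption: the expected time to reach any given neighborhood of $z^*$ is bounded, uniformly in the initial state and in large $N$. Kriouile, Assaad and Maatouk \cite{kriouile} removed the assumption for two classes and untruncated ages. They require a condition on $\alpha$ which makes the indices of the two classes alternate over the relevant ages.

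For general restless bandits, asymptotic optimality follows if the fluid limit has a global attractor \cite{weber,verloop}. The gap is then exponentially small at a non-degenerate fixed point \cite{gast}. Bandits without such an attractor exist \cite{weber,gast}, for instance because the fixed point is locally unstable \cite{hong2}, and policies that need no attractor have been designed \cite{hong,hong2}. These examples do not decide the age problem. There the fixed point is locally stable, and a class is described by a single number, its success probability.

Our contributions are the following.
\begin{itemize}
\item For two classes, we prove asymptotic optimality for all $\alpha$ and all $L\le\infty$ (Theorem~\ref{thm:two}). Neither the assumption of \cite{maatouk} nor the condition of \cite{kriouile} is needed.
\item Our main result is that the corresponding statement for an arbitrary number of classes is false, at every load $\alpha$ (Theorem~\ref{thm:main}). The counterexample lies in the exact model of \cite{maatouk}: the cost is the plain unweighted age, all success probabilities are in $(0,1)$, and the classes do not depend on $N$. It concerns the long-run cost of the stochastic system, and it also holds for untruncated ages.
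\end{itemize}

Section II gives the model and Section III the relaxation. Section IV treats two classes, Section V treats many classes, and Section VI concludes. The proofs are in the appendices.

\section{System Model}
\subsection{Network description}
There are $N$ users in $K$ classes. Class $k$ has $\gamma_kN$ users, where $\gamma_k>0$ and $\sum_k\gamma_k=1$. In each slot $t=0,1,\dots$, at most $M=\alpha N$ users are scheduled, with $0<\alpha<1$. A scheduled user of class $k$ succeeds with probability $p_k\in(0,1)$, independently of everything else. We write $q_k=1-p_k$. Limits in $N$ are taken along the values for which $\alpha N$ and all $\gamma_kN$ are integers.

\subsection{Age metric}
Fix $L\in\{2,3,\dots\}\cup\{\infty\}$. A user of age $i$ moves to age $1$ after a success, and to age $i^+=\min(i+1,L)$ otherwise. The case $L=\infty$ is the usual AoI, and there we read $(1-p)^{L-i}$ as $0$.

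\subsection{Problem formulation}
Let $Z_i^k(t)$ be the proportion of all users that are in class $k$ and have age $i$. The age per user of a causal policy $\pi$ is
\[
C^{\pi,N}=\limsup_{T\to\infty}\frac1T\sum_{t<T}\E\sum_{k,i}iZ_i^k(t).
\]
Its infimum over $\pi$ is denoted by $C^{OP,N}$. The initial ages are arbitrary and may depend on $N$.

\section{Lagrangian Relaxation and Whittle's Index}
\subsection{The index policy}
The Whittle index of age $i$ is \cite{kadota,maatouk}
\begin{equation}\label{eq:W}
W(p,i)=i+\frac{p\,i(i-1)}2-i(1-p)^{L-i},\qquad W_k(i)=W(p_k,i).
\end{equation}
It increases strictly with $i$, except that $W(p,L)=W(p,L-1)$. Whittle's index policy schedules $M$ users of largest index. Its age per user is denoted by $C^{WI,N}$.

\subsection{Relaxed problem}
In the relaxed problem, the budget $M$ is imposed only on the long-run expected average. Let $C^{RP}$ be its optimal age per user.

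\begin{definition}
An \emph{equilibrium} is a state $z^*$ of finite mean age, together with a price $W^*>0$ and a schedule of total proportion $\alpha$, such that:
\begin{itemize}
\item all users of index above $W^*$ are scheduled, and none of index below $W^*$;
\item the expected next state is $z^*$.
\end{itemize}
It is \emph{non-degenerate} if exactly one pair $(k,i)$ has index $W^*$, and this pair has both a scheduled and an idle part. Here ages $L-1$ and $L$ count as one.
\end{definition}

Given an equilibrium, let $d(t)$ be the proportion of users that in slot $t$ are idle with index above $W^*$, or scheduled with index below $W^*$. The next two propositions are of a standard kind. The second uses the simulation idea of \cite{hong}.

\begin{proposition}\label{prop:lag}
For any equilibrium, $C^{RP}=\sum_{k,i}iz_i^{*k}$. There is $c>0$, independent of $N$, such that every policy satisfies
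\[
C^{\pi,N}\ge C^{RP}+c\liminf_{T\to\infty}\frac1T\sum_{t<T}\E\,d(t).
\]
If $L<\infty$, then also $C^{WI,N}\le C^{RP}+c^{-1}\limsup_t\E\,d(t)$.
\end{proposition}
\begin{IEEEproof}See Appendix~\ref{app:lag}.\end{IEEEproof}

\begin{proposition}\label{prop:opt}
If there is a non-degenerate equilibrium, then $C^{OP,N}\to C^{RP}$.
\end{proposition}
\begin{IEEEproof}See Appendix~\ref{app:opt}.\end{IEEEproof}

\section{Global Optimality for Two Classes}
In this section $K=2$ and $p_1>p_2$. Ties between the classes are broken by a fixed preference. This ranks the pairs $(k,i)$, with age $L$ identified with age $L-1$.

\subsection{Fluid limit}
We describe a state by its tails $Q_i^k=\sum_{i'\ge i}z^k_{i'}$, and we use the supremum norm on these. Let $j(i)$ be the least age $j$ such that $(2,j)$ ranks above $(1,i)$. If there is none, put $j(i)=\infty$ and $Q^2_\infty=0$. The scheduled proportions of the two classes are
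\begin{equation}\label{eq:a}
a_1=\max_{1\le i<L}\max\bigl\{0,\min(Q_i^1,\ \alpha-Q^2_{j(i)})\bigr\},\qquad a_2=\alpha-a_1 .
\end{equation}
Indeed, each term is a lower bound for $a_1$, with equality at the youngest scheduled age of class $1$. The fluid map $\Phi$, which gives the expected next state, is
\begin{equation}\label{eq:fluid}
Q_1^k(t+1)=\gamma_k,\qquad Q^k_{i+1}(t+1)=Q_i^k(t)-p_k\min\{Q_i^k(t),a_k(t)\}\quad(1\le i<L).
\end{equation}
It is Lipschitz.

\subsection{Global optimality results}
The idea of following the extreme values of $a_1(t)$ is due to \cite{kriouile}. We show that control of the minimum alone suffices. This needs only a one-sided form of alternation, which always holds.

\begin{lemma}\label{lem:inter}
If $1\le i\le L-2$ and $j(i)<\infty$, then $j(i+1)>j(i)$.
\end{lemma}

\begin{lemma}[Minimum principle]\label{lem:min}
Consider a fluid trajectory defined for all integer times, with $a_1\ge b\ge0$ throughout. If $a_1(t)>b$, then $a_1(t+1)>b$.
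\end{lemma}
\begin{IEEEproof}Both lemmas are proved in Appendix~\ref{app:min}.\end{IEEEproof}

\begin{theorem}\label{thm:two}
For two classes, and for all $\alpha$, $\gamma$ and $L\le\infty$, both $C^{WI,N}$ and $C^{OP,N}$ converge to $C^{RP}$. If $L<\infty$ and the fixed point of $\Phi$ is non-degenerate, then $C^{WI,N}-C^{RP}=O(e^{-cN})$ for some $c>0$.
\end{theorem}
\begin{IEEEproof}See Appendix~\ref{app:two}.\end{IEEEproof}

\section{Failure of Global Optimality for Many Classes}
\begin{theorem}\label{thm:main}
For every rational $\alpha\in(0,1)$, there are integers $K,L_0$ and a nonempty open set of parameters $(p_k,\gamma_k)_{k\le K}$ with the following property. For all parameters in this set with rational $\gamma$, all $L_0\le L\le\infty$, all initial states and all tie-breaking rules,
\[
\liminf_{N\to\infty}C^{WI,N}>C^{RP}=\lim_{N\to\infty}C^{OP,N}.
\]
\end{theorem}

\begin{remark}
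For finite $L$, it is shown in \cite[Lemma 3]{maatouk} that the recurrence assumption implies $C^{WI,N}\to C^{RP}$. The assumption therefore fails in these networks.
\end{remark}

The mechanism is as follows. Users whose idle period is long compared with their retransmission time return almost periodically, so a population of them acts as a resonator. Two resonators, with frequencies in the ratio $1:2$, interact through the scheduling threshold. We interleave their indices so that each amplifies the other, as in the explosive wave instability of plasma physics \cite{coppi}. Other users suppress the remaining harmonics.

Refining the interleaving makes $z^*$ arbitrarily easy to leave, while the oscillation remains hard to stop. We compare the two exponential costs in the manner of Freidlin and Wentzell \cite{fw}.

\subsection{Construction of the network}
The parameters are chosen in the order
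\[
(\nu,\delta),\quad\beta_0,\quad J,\quad\eps,\quad n,\quad\mu_0,\quad\eta .
\]
The integers $J,n$ are large and the other parameters are small, each in terms of $\alpha$ and its predecessors. In this section and its appendices, $c$ denotes a constant that may depend on the parameters up to $\eps$. A constant $C$ may also depend on $n$. \emph{Neither depends on $\mu_0$, $\eta$ or $N$.}

\subsubsection{Types}
Put
\[
D=\pi^3\eps^2,\quad h=\frac Dn,\quad w=\lfloor n/\eps\rfloor,\quad\kappa_1=\frac{10}\nu,\quad\kappa_2=10\nu,\quad\sigma(\ell)=\frac{\ell^2}{2(1/\eps-\ell)} .
\]
There is a background type $0$, two resonator types $j=1,2$, and damper types $[u]$ for $u=2,\dots,J$. Define $\ell_j$, close to $2\pi/j$, and $\ell_{[u]}$ by
\begin{equation}\label{eq:ell}
\ell_j+\sigma(\ell_j)=\frac{2\pi}j\Bigl(1-\frac{D\kappa_j}j\Bigr),\qquad\ell_{[u]}=2\pi\Bigl(\lceil\eps^{-1/4}\rceil+\frac1u\Bigr).
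\end{equation}
Let $\bar l_0=w-1$, and let $\bar l_\tau=\lfloor n\ell_\tau\rfloor$ for each type $\tau\ne0$. Put
\[
\bar p_\tau=\frac{2(w-\bar l_\tau)}{\bar l_\tau(\bar l_\tau-1)} .
\]
Then $\bar p_\tau\le c/n$, and $W(\bar p_\tau,\bar l_\tau)=w$ when $L=\infty$.

Let $\lambda_2=J$ and $\lambda_u=J^2$ for $3\le u\le J$. Put $\Lambda_m=1+\sum_{2\le u\le J,\ u\mid m}\lambda_u$, and
\[
\psi(x)=\log(1+|x|),\qquad f_1(x)=\kappa_1(x-\psi(x)),\qquad f_2(x)=\kappa_2(x+\psi(x)).
\]
Each type has a strictly increasing Lipschitz profile:
\[
\varphi_0(x)=x,\qquad\varphi_{[u]}(x)=\lambda_ux,\qquad\varphi_j(x)=\pi^2\eps\Lambda_jf_j(x).
\]

\subsubsection{Classes}
Let $1/\eta$ be an integer. There is an \emph{inner} class $k=(\tau,\iota)$ for each type $\tau$ and each integer \emph{level} $\iota\in[-n/\eta,n/\eta)$. It has threshold $l_k=\bar l_\tau$ and nominal success probability $\bar p_\tau$.

There are also three \emph{outer} classes, denoted by $+$, $-$ and $\circ$. The first two have nominal probabilities $3\bar p_0/2$ and $\bar p_0/2$. The third has a nominal probability in $(1/3,2/3)$ for which no index equals $w$ when $L=\infty$. For an outer class, $l_k$ is the first age whose index exceeds $w$. Thus $l_+=w-1$ and $l_-=w$.

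Choose each $p_k$ at distance less than $\eta$ from its nominal value, and choose masses $m_k>0$, so that the following hold for $L=\infty$.
\begin{enumerate}
\item[(A)] The indices $W_k(l_k)$ of the inner classes are distinct and lie in $(w-\eta,w+\eta)$. A class of higher level has a higher such index. All other indices lie outside $[w-\eta,w+\eta]$.
\item[(B)] $\sum_{\tau,\iota}\bigl|m_{(\tau,\iota)}-\varphi_\tau((\iota+1)\eta)+\varphi_\tau(\iota\eta)\bigr|<\eta$, and $|m_\pm-1|<\eta$.
\end{enumerate}
Condition (A) can be met because $W$ is continuous and strictly increasing in $p$ at ages $i\ge2$. By monotonicity in the age, it involves finitely many ages. It therefore also holds for all large $L$.

Call \emph{marginal} the class of level $0$ with the least $W_k(l_k)$, and let $W^*$ be this index. Choose $\theta_k\in(0,1)$ for the marginal class. Put $\theta_k=1$ for inner classes of negative level, and $\theta_k=0$ for all the others. Define
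\begin{equation}\label{eq:gamma}
\Gamma\gamma_k=m_k\Bigl(\frac1{p_k}+l_k-1+\theta_k\Bigr),\qquad\Gamma\alpha=\sum_k\frac{m_k}{p_k},
\end{equation}
where $\Gamma$ makes $\sum_k\gamma_k=1$.

We choose $m_\circ$ so that \eqref{eq:gamma} gives the prescribed $\alpha$. This is possible for large $n$. Without class $\circ$, we have $\sum m_kl_k\le cn^2$ and $\sum m_k/p_k\ge n^3/c$, so the scheduled fraction tends to $1$. For class $\circ$ alone, it tends to $0$. In particular $1\le\Gamma\le C$.

From now on each user has mass $\Gamma/N$. There is a non-degenerate equilibrium with price $W^*$. In it, class $k$ has mass $m_k$ at each age $i\le l_k$, idle mass $\theta_km_k$ at age $l_k$, and scheduled mass $m_k/p_k$.

All the requirements above are strict inequalities. Moreover, $(p,m,\theta)\mapsto(p,\Gamma\gamma,\Gamma\alpha)$ is a local diffeomorphism, where $\theta$ is the marginal fraction. Indeed, at fixed $p$ and $\Gamma\gamma$, the derivative of $\Gamma\alpha$ in $\theta$ is negative. Hence the networks described contain an open set of $(p,\gamma)$ at the given $\alpha$, with a common $L_0$.

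\subsection{Linear response}
Let $\zeta$ denote the one-slot delay. We identify a power series in $\zeta$ with the corresponding causal filter, and write $\|\cdot\|_1$ for the sum of the moduli of its coefficients. With $\varpi_j=1/j-\ii\kappa_j$, put
\[
G_\tau=\Bigl(1+\bar p_\tau\sum_{i=1}^{\bar l_\tau-1}\zeta^i\Bigr)^{-1},\qquad Y=G_0+\sum_u\lambda_uG_{[u]},\qquad \mathcal T_j=\frac{\pi^2\eps\Lambda_jG_j}Y,
\]
\[
H_j=\frac{\ii he^{\ii j/n}\zeta}{1-(1-h\varpi_j)e^{\ii j/n}\zeta}-\frac{\ii he^{-\ii j/n}\zeta}{1-(1-h\overline{\varpi}_j)e^{-\ii j/n}\zeta}.
\]

\begin{lemma}\label{lem:filter}
On the disk $|\zeta|\le e^{h/4}$, the functions $G_\tau$, $1/Y$ and $H_j$ are analytic and bounded by $c$, and $|\mathcal T_j-H_j|\le10/J$. Moreover, $\|G_\tau\|_1\le c$.
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{app:filter}.\end{IEEEproof}

\subsection{Evolution of the threshold}
Consider the $N$-user system under the index policy. Let $m_k+\tilde z_i^k(t)$ be the mass of class $k$ at age $i\le l_k$. Let $a_k(t)=m_k/p_k+\tilde a_k(t)$ be its scheduled mass, and let $p_ka_k(t)+\xi_k(t)$ be its successful mass. Thus $\xi_k$ is the channel noise. Define $\dev(t)$, $x(t)$ and $X(t)$ by
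\begin{equation}\label{eq:x}
\dev(t)=\sum_k\sum_{i\le l_k}|\tilde z_i^k(t)|,\qquad\sum_\tau\varphi_\tau(x(t))=-\sum_k\sum_{i<l_k}\tilde z_i^k(t),\qquad X(t)=\max_{0\le t'\le t}|x(t')|,
\end{equation}
with $X(-1)=0$. Note that $|x(t)|\le\dev(t)$. As the proof of the next lemma shows, $x(t)$ locates the scheduling threshold among the levels.

Cut time into blocks $m=0,1,\dots$ of $\lfloor\beta_0/h\rfloor$ slots each. A block has more than $w$ slots. Put $\beta=h\lfloor\beta_0/h\rfloor$, $\rho=\sqrt\eta$ and $m_*=\lfloor10^{-3}/\beta\rfloor$. The oscillation will be started by the small signals
\[
g_1(t)=-10^3\rho\sin(t/n),\qquad g_2(t)=10^3\nu\rho\cos(2t/n)
\]
in blocks $1,\dots,m_*$. In all other blocks, $g_1=g_2=0$.

\begin{lemma}\label{lem:red}
There is a deterministic sequence $\xi^0$, supported on the classes $\pm$, with $\sum_{k,t}|\xi^0_k(t)|\le C\rho$ and the following property. Let $\dev(0)\le\eta$. Let $\mu(t)\ge\eta$ be nondecreasing, with $\sum_k|\xi_k(t')-\xi^0_k(t')|\le\mu(t)$ whenever $t'<t$. If $X(t-1)\le n^{3/4}$ and $\mu(t)+\rho\le1/C$, then on $[0,t]$
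\begin{equation}\label{eq:loop}
Yx+\sum_{j=1,2}\pi^2\eps\Lambda_jG_j\bigl(f_j(x)+g_j\bigr)=e_0,\qquad|e_0|\le\frac{cX}n+C\mu,
\end{equation}
and $|\tilde a_\pm|\le C(\rho+\mu)$.
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{app:red}.\end{IEEEproof}

\subsection{Sustained oscillations}
Define complex amplitudes by $A_j(0)=0$ and
\begin{equation}\label{eq:A}
A_j(t+1)=(1-h\varpi_j)A_j(t)-2\ii he^{-\ii jt/n}\bigl(f_j(x(t))+g_j(t)\bigr).
\end{equation}
Put $U=(A,B)=(A_1,A_2/\nu)$ and $|U|=|A|+|B|$. Let $U^{(m)}=(A^{(m)},B^{(m)})$ be the value of $U$ at the start of block $m$, and put
\[
R(t)=\rho+\max_{t'\le t}|U(t')|,\qquad R_m=\rho+\max_{m'\le m}|U^{(m')}|.
\]
Write $\langle\cdot\rangle$ for the average over $\vartheta\in[0,2\pi]$. With $x_U(\vartheta)=\re(Ae^{\ii\vartheta}+\nu Be^{2\ii\vartheta})$, define
\[
F(U)=\Bigl(-A+\frac{20\ii}\nu\langle\psi(x_U)e^{-\ii\vartheta}\rangle,\ \ -\frac B2-20\ii\langle\psi(x_U)e^{-2\ii\vartheta}\rangle\Bigr).
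\]
The classical small-gain and averaging arguments reduce \eqref{eq:loop} to this vector field.

\begin{lemma}\label{lem:avg}
Suppose that \eqref{eq:loop} holds on $[0,t]$, and that $\mu\le R/C$ there for a large enough $C$. Then $X(t)\le c\sqrt n\,R(t)$. Up to time $t$, we have $|U-U^{(m)}|\le\delta R_m$ throughout block $m$, and every completed block satisfies
\begin{equation}\label{eq:euler}
\Bigl|U^{(m+1)}-U^{(m)}-\beta F(U^{(m)})-10^3\beta\rho\,(1,-\ii)\mathbf 1_{1\le m\le m_*}\Bigr|\le\delta\beta R_m .
\end{equation}
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{app:avg}.\end{IEEEproof}

\begin{lemma}\label{lem:ode}
There are absolute constants $\nu,\delta,\bar R>0$, with $\delta\bar R\le1/4$, such that the following holds for all $0<\beta\le\delta$ and $0<\rho\le1/10$. Every finite or infinite sequence with $U^{(0)}=0$ that obeys \eqref{eq:euler} has $R_m\le\bar R$. It also has $|A^{(m)}|\ge1/2$ whenever $m\beta\ge1+2\log(1/\rho)$.
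\end{lemma}
\begin{IEEEproof}See Appendix~\ref{app:ode}.\end{IEEEproof}

Thus a noise pattern of size $C\sqrt\eta$ starts an oscillation whose amplitude is bounded below independently of $\eta$. Appendix~\ref{app:main} deduces Theorem~\ref{thm:main}.

\section{Conclusion}
Whittle's index policy is asymptotically age-optimal for two classes at every load. For an arbitrary number of classes it is not, at any load, so the recurrence assumption of \cite{maatouk} cannot be dropped. Our construction uses many classes, and we have not estimated the size of the gap. The least number of classes for which the policy can fail remains open.

\appendices
\section{Proof of Proposition \ref{prop:lag}}\label{app:lag}
Fix a class and drop its label. Let $l$ be the least age with $W(l)\ge W^*$. Put $g_i=i+(1-q^{L-i})/p$, so that $g_{i-1}=pi+qg_i$. The increasing function
\[
g\mapsto p\sum_{r=1}^{l-1}(g-r)+g-g_{l-1}
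\]
equals $W(l-1)$ at $g_{l-1}$ and $W(l)$ at $g_l$, where $W(0)=0$. It therefore equals $W^*$ at some $g\in(g_{l-1},g_l]$. Define
\[
V(i)=\sum_{r=1}^{i-1}(g-r)\quad(i\le l),\qquad V(i)=\frac{g_{i-1}-g+W^*}p\quad(i\ge l).
\]
The two formulas agree at $l$. The function $\Delta(i)=pV(i^+)-W^*$ is nondecreasing, and equals $g_i-g$ for $i\ge l-1$. So it has the sign of $W(i)-W^*$, and its nonzero values are bounded away from $0$. If no $l$ exists, take $g=L$ and use the first formula for all $i$. Then $\Delta(i)\le W(L)-W^*<0$.

In both cases, for an action $a\in\{0,1\}$ at age $i$,
\[
i+W^*a+\E\,V(\text{next age})-V(i)-g=\begin{cases}\max(\Delta(i),0),&a=0,\\\max(-\Delta(i),0),&a=1.\end{cases}
\]
Average this identity over users and over $t<T$, and let $\bar g$ be the population average of $g$. We have $0\le V(i)=O(i)$. For a policy of finite cost, the boundary terms therefore vanish along a subsequence of $T$. This gives the lower bound of the proposition with $\bar g-\alpha W^*$ in place of $C^{RP}$, even under the relaxed constraint.

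At the equilibrium the right side is zero, so its mean age is $\bar g-\alpha W^*$. The relaxed problem attains this value when each user independently follows the equilibrium schedule. Hence it equals $C^{RP}$. Finally, for $L<\infty$ the function $\Delta$ is bounded, and the index policy uses the whole budget. This gives the upper bound.

\section{Proof of Proposition \ref{prop:opt}}\label{app:opt}
Slightly increase the probability of idling at the pair of index $W^*$. The resulting single-user rules have stationary load $\alpha'<\alpha$, and their mean age is as close to $C^{RP}$ as we wish. Give each user an independent stationary virtual copy that follows its rule.

In each slot, reserve one channel for round robin. If at most $M-1$ copies ask to transmit, schedule the corresponding users, and let the copies use the real outcomes. Otherwise, call the slot overloaded and simulate the outcomes of the copies. The copies remain independent and stationary. By Hoeffding's inequality, a slot is overloaded with probability at most $e^{-cN}$ for large $N$.

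Let $t\ge N^2$ and $r<\min(N^2,L)$. If the real age of a user exceeds $r$, then either its virtual age exceeds $r$ or one of the last $r$ slots was overloaded. Round robin also bounds the probability of no success in $r$ consecutive slots by $(\max_kq_k)^{\lfloor r/N\rfloor}$. Summing tail probabilities, the long-run real mean age exceeds the virtual one by at most
\[
N^4e^{-cN}+\sum_{r\ge N^2}(\max_kq_k)^{\lfloor r/N\rfloor},
\]
which tends to $0$.

\section{Proofs of Lemmas \ref{lem:inter} and \ref{lem:min}}\label{app:min}
\emph{Lemma~\ref{lem:inter}.} The function $W(p,i)/i=1+p(i-1)/2-q^{L-i}$ is positive and concave in $i$. Hence the ratio $W(p,i+1)/W(p,i)$ decreases strictly in $i$. With $s=L-i-1$, this ratio equals
\[
\frac{i+1}i\Bigl(1+\frac{1/2-q^s}{(i-1)/2+\sum_{r=0}^sq^r}\Bigr).
\]
It is nonincreasing in $q$. This is clear where $q^s\le1/2$. Elsewhere it follows on dividing numerator and denominator by $q^s$.

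Let $j=j(i)$. It suffices to show $W_2(j)<W_1(i+1)$. If $j\le i+1$, this holds because $p_2<p_1$. Otherwise $j-1>i$ and $W_2(j-1)\le W_1(i)$. The two monotonicity properties give $W_2(j)/W_2(j-1)<W_1(i+1)/W_1(i)$, and the claim follows.

\emph{Lemma~\ref{lem:min}.} Consider the lowest-ranked pair with positive scheduled mass at time $t$. Let $i(t)\le L-1$ be the least age $i$ such that $(1,i)$ ranks at least as high as this pair. Users of class $1$ younger than $i(t)$ are idle. All pairs above $(1,i(t))$ are fully scheduled.

We claim that $i(t+1)\le i(t)+1$. Write $i=i(t)$ and suppose otherwise. A user scheduled at time $t+1$ is then of class $1$ with age at least $i+2$, or of class $2$ with age at least $j(i+1)$. By Lemma~\ref{lem:inter}, every such user was scheduled at time $t$ and failed. Their mass is less than $\alpha$, a contradiction.

Fix $t$, and put $i=i(t)$ and $j=j(i)$. By \eqref{eq:a}, it suffices to prove
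\[
Q_i^1(t+1)>b\qquad\text{and}\qquad Q_j^2(t+1)<\alpha-b .
\]
We know that $Q_i^1(t)\ge a_1(t)>b$ and $Q_j^2(t)\le a_2(t)<\alpha-b$. This settles the first inequality if $i=1$, and the second if $j\in\{1,\infty\}$.

Let $i\ge2$. By the claim, the users of class $1$ and age $i-1$ have been idle since their last success. Their mass is thus $p_1a_1(t-i+1)\ge p_1b$. So \eqref{eq:fluid} gives $Q_i^1(t+1)\ge q_1a_1(t)+p_1b>b$.

Let $2\le j<\infty$. The users of class $2$ and age $j-1$ have mass at most $p_2a_2(t-j+1)\le p_2(\alpha-b)$. So \eqref{eq:fluid} gives $Q_j^2(t+1)\le q_2Q_j^2(t)+p_2(\alpha-b)<\alpha-b$.

\section{Proof of Theorem \ref{thm:two}}\label{app:two}
\emph{Moments.} Put $\mathcal M(z)=\sum_{k,i}i^3z_i^k$. For $L=\infty$ we have $p_2i^2/2\le W_k(i)\le i^2$. So every scheduled age is at least $\sqrt{p_2/2}$ times every idle age, and the scheduled users carry at least a fixed fraction of $\mathcal M$. Since $(i+1)^3\le i^3+7i^2$,
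\begin{equation}\label{eq:mom}
\mathcal M(\Phi z)\le(1-2c)\mathcal M(z)+7\mathcal M(z)^{2/3}\le(1-c)\mathcal M(z)+C
\end{equation}
for some constants $c,C>0$. For large $b_0$, the set $\mathcal K=\{\mathcal M\le b_0\}$ is therefore compact and forward invariant. Also, $\limsup_t\E\,\mathcal M(Z(t))\le C/c$ for all $N$. For $L<\infty$, let $\mathcal K$ be the whole state space.

\emph{Global attraction.} The set $\Omega=\bigcap_t\Phi^t(\mathcal K)$ is nonempty and compact, and $\Phi(\Omega)=\Omega$. Let $b=\min_\Omega a_1$, and take a two-sided trajectory in $\Omega$ with $a_1(0)=b$. By Lemma~\ref{lem:min}, $a_1(t)=b$ for all $t\le0$.

By \eqref{eq:fluid}, $Q_i^k(t)$ is a nonincreasing function of $a_k(t-1),\dots,a_k(t-i+1)$ alone. The trajectory is therefore constant, equal to a fixed point $z^*$. This fixed point is an equilibrium.

Any other point of $\Omega$ has a past with $a_1\ge b$ and $a_2\le\alpha-b$. So its tails satisfy $Q^1\le Q^{*1}$ and $Q^2\ge Q^{*2}$, and \eqref{eq:a} gives $a_1\le b$. Thus $a_1=b$ on all of $\Omega$, which forces $\Omega=\{z^*\}$. By compactness, $\Phi^t\to z^*$ uniformly on $\mathcal K$.

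\emph{Finite $N$.} We argue as in \cite{weber,gast}. List the scheduled users of a class from oldest to youngest. The one-step errors of the tails are then partial sums of independent centered Bernoulli variables, divided by $N$. Hoeffding's maximal inequality and the Lipschitz property of $\Phi$ give, for fixed $T$ and $\epsilon>0$,
\[
\Pr\bigl(\|Z(t+T)-\Phi^TZ(t)\|>\epsilon\bigr)=O(e^{-c'N}),\qquad c'>0,
\]
uniformly in $t$. Choose $T$ so that $\Phi^T(\mathcal K)$ is within $\epsilon$ of $z^*$. Then
\[
\limsup_t\Pr\bigl(\|Z(t)-z^*\|>2\epsilon\bigr)\le\frac C{cb_0}+O(e^{-c'N}),
\]
and the first term is absent for $L<\infty$. Let $N\to\infty$ and then $b_0\to\infty$. The third-moment bound gives uniform integrability of the ages, so $C^{WI,N}\to\sum_{k,i}iz_i^{*k}=C^{RP}$. The same holds for $C^{OP,N}$, which lies between $C^{RP}$ and $C^{WI,N}$.

If $L<\infty$ and $z^*$ is non-degenerate, then $d(t)=0$ whenever $Z(t)$ is close enough to $z^*$. Proposition~\ref{prop:lag} gives the exponential rate.

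\section{Proof of Lemma \ref{lem:filter}}\label{app:filter}
Let $\Pi=\{s:\re s\ge-D/4\}$ and $\sigma_\tau=\sigma(\ell_\tau)$. Put $\hat G_0=1$ and, for $\tau\ne0$,
\[
P_\tau(s)=1+s\sigma_\tau-e^{-s\ell_\tau},\qquad\hat G_\tau=\frac{s\sigma_\tau}{P_\tau},\qquad\hat H_j=\frac{\ii D}{s-\ii j+D\varpi_j}-\frac{\ii D}{s+\ii j+D\overline{\varpi}_j}.
\]
Define $\hat Y$ and $\hat{\mathcal T}_j$ from the $\hat G_\tau$ as $Y$ and $\mathcal T_j$ are defined from the $G_\tau$. We first show that, for small $\eps$, the functions $\hat G_\tau$ and $1/\hat Y$ have no poles in $\Pi$, and that $|\hat{\mathcal T}_j-\hat H_j|\le9/J$ there.

It suffices to consider an arbitrary sequence $\eps\to0$ with points $s=s_\eps\in\Pi$, and we may pass to subsequences. By conjugation, assume $\im s\ge0$. Implied constants depend on $\nu$ and $J$. Note that $\sigma_j\sim2\pi^2\eps/j^2$.

\emph{Low frequencies.} If $|s|\le\eps^{1/4}/10$, then $|s\ell_\tau|\le1$. Hence $|1-e^{-s\ell_\tau}|\ge|s\ell_\tau|/4$, and $|1/\hat G_\tau|\ge\ell_\tau/(4\sigma_\tau)-1\to\infty$ for $\tau\ne0$. So $\hat Y\to1$, and both $\hat{\mathcal T}_j$ and $\hat H_j$ tend to $0$.

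\emph{A lower bound for $\hat Y$.} Now let $|s|>\eps^{1/4}/10$, and put $\sigma_*=\min_u\sigma_{[u]}\asymp\eps^{1/2}$. Then $|s|^2\sigma_*^2$ is at least of order $\eps^{3/2}$, whereas $D\ell_{[u]}=O(\eps^{7/4})$. Hence
\[
\re s\ge-|s|^2\sigma_*/2,\qquad|1+s\sigma_*|>|e^{-s\ell_{[u]}}|.
\]
It follows that
\[
\frac{P_{[u]}}{1+s\sigma_*}=1+(\sigma_{[u]}-\sigma_*)\frac s{1+s\sigma_*}-\frac{e^{-s\ell_{[u]}}}{1+s\sigma_*}
\]
has positive real part. So $P_{[u]}\ne0$, and $(1+1/(s\sigma_*))\hat G_{[u]}$ has positive real part. Since $\re(1+1/(s\sigma_*))\ge1/2$, we obtain
\[
\frac1{|\hat Y|}\le2\Bigl|1+\frac1{s\sigma_*}\Bigr|,\qquad|\hat{\mathcal T}_j|=\frac{O(\eps^2|s|+\eps^{3/2})}{|P_j|}.
\]
If $|P_j|/(\eps^2|s|+\eps^{3/2})\to\infty$, then $\hat{\mathcal T}_j\to0$. In that case $\hat H_j\to0$ too, because $s-\ii j=O(D)$ would give $P_j=O(\eps^2)$.

\emph{Resonances.} It remains to treat the case $P_j=O(\eps^2|s|+\eps^{3/2})$. The inequality
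\begin{equation}\label{eq:P}
|P_j|\ge\bigl(1+|s|^2\sigma_j^2-D\sigma_j/2\bigr)^{1/2}-e^{D\ell_j/4}
\end{equation}
then forces $|s|=O(\eps^{-1/4})$. So $e^{-s\ell_j}=e^{s\sigma_j}+O(\eps^{3/2})$. By \eqref{eq:ell},
\[
s=\ii m+O(\eps^{3/2})\quad\text{for a positive multiple $m$ of $j$}.
\]
If $u\mid m$, then $(1-e^{-s\ell_{[u]}})/(s\sigma_{[u]})\to0$, so $\hat G_{[u]}\to1$. Otherwise $s\sigma_{[u]}\to0$ while $P_{[u]}$ stays away from $0$, so $\hat G_{[u]}\to0$. Thus $\hat Y=\Lambda_m+o(1)$.

Since $D\ell_j/4\le(1+o(1))m^2\sigma_j^2/4$, inequality \eqref{eq:P} gives $|P_j|\ge(1-o(1))m^2\sigma_j^2/4>0$. Therefore
\[
|\hat{\mathcal T}_j|\le(8+o(1))\frac{\Lambda_j}{m\Lambda_m}.
\]
Suppose $m\ne j$. We have $\Lambda_m\ge\Lambda_j$ always, and $\Lambda_m\ge J\Lambda_j$ if $m\le J$. So $|\hat{\mathcal T}_j|\le(8+o(1))/J$, while $\hat H_j\to0$.

Suppose $m=j$. Write $e^{-s\ell_j}=e^{s\sigma_j}e^{-s(\ell_j+\sigma_j)}$ and expand, using \eqref{eq:ell}:
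\[
P_j=\frac{2\pi}j(s-\ii j-\ii D\kappa_j)+\frac{j^2\sigma_j^2}2+O(\eps^{5/2})=\frac{2\pi}j(s-\ii j+D\varpi_j)+o(D).
\]
As $|s-\ii j+D\varpi_j|\ge D/4$, this gives $\hat{\mathcal T}_j-\hat H_j\to0$.

\emph{Discretization.} Fix a small $\eps$. Since $\hat G_\tau\to1$ as $|s|\to\infty$ in $\Pi$, the functions $\hat G_\tau$ and $1/\hat Y$ are bounded on $\Pi$. Put $\zeta=e^{-s/n}$, with $s\in\Pi$ and $|\im s|\le\pi n$.

For $\tau\ne0$ we have $n\bar p_\tau\to1/\sigma_\tau$. By Riemann sums, $1/G_\tau\to1/\hat G_\tau$ uniformly for bounded $s$. Summing the geometric series gives $|1/G_\tau-1|\le c/(1+|s|)$. Thus $G_\tau-\hat G_\tau\to0$ uniformly in $s$. In the same way $H_j-\hat H_j\to0$ uniformly, and $\|G_0-1\|_1\le c/n$. This proves the assertions on the disk.

Finally, $|G_\tau-1|\le c/(1+|s|)$ on the boundary circle. By Parseval's identity, the coefficients $b_t$ of $G_\tau-1$ satisfy $\sum_tb_t^2e^{ht/2}\le c/n$. The Cauchy--Schwarz inequality gives $\sum_t|b_t|\le c$.

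\section{Proof of Lemma \ref{lem:red}}\label{app:red}
Let $\hat p_k=\bar p_\tau$ for an inner class of type $\tau$, and $\hat p_k=p_k$ for an outer class. Put $E_k=\zeta+\dots+\zeta^{l_k-1}$. For $0<p<1$, the polynomial
\begin{equation}\label{eq:stable}
(1-\zeta)(1+pE_k)=1-(1-p)\zeta-p\zeta^{l_k}
\end{equation}
vanishes in the closed unit disk only at $\zeta=1$. Hence $(1+pE_k)^{-1}$ has summable coefficients. This is the stability property behind \cite[Theorem 3]{maatouk}.

Define
\[
v=\sum_j\pi^2\eps\Lambda_jG_jg_j,\qquad\xi^0_-=(1+p_-E_-)\zeta^{1-w}v,\qquad\xi^0_+=-(1+p_+E_+)\zeta^{1-w}v .
\]
These sequences vanish at negative times, because $v=0$ on block $0$. Their $\ell^1$ norms are at most $C\rho$. Since $E_--E_+=\zeta^{w-1}$,
\begin{equation}\label{eq:v}
\sum_{k=\pm}(1+p_kE_k)^{-1}E_k\xi_k^0=v .
\end{equation}

Call a slot \emph{regular} if all users of index above $w+\eta$ are scheduled and all users of index below $w-\eta$ are idle. We prove regularity together with the lemma, by induction on $t$. Set $\tilde a_k=0$ at negative times. Put
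\[
\xi_k'(t)=\xi_k(t)+(p_k-\hat p_k)\tilde a_k(t)\quad(t\ge0),\qquad\xi_k'(-i)=\tilde z_i^k(0)\quad(1\le i\le l_k).
\]
Since $\Gamma\le C$, we have $\sum_k|\xi'_k(t')-\xi^0_k(t')|\le C\mu(t)$ for $t'<t$. If the slots before $t$ are regular, then
\begin{equation}\label{eq:cell}
\tilde z_i^k(t)=\hat p_k\tilde a_k(t-i)+\xi'_k(t-i),\qquad i\le l_k .
\end{equation}

\emph{Regular slots.} Let $\theta_km_k+y_k$ be the idle mass of class $k$ at age $l_k$. In a regular slot, $y_k=0$ for the outer classes, and $\tilde a_k=-\sum_{i<l_k}\tilde z_i^k-y_k$ for all classes. Hence
\begin{equation}\label{eq:lin}
(1+\hat p_kE_k)\tilde a_k=-y_k-E_k\xi'_k\quad\text{at times $t\ge0$},\qquad\sum_k\tilde a_k=0 .
\end{equation}
By \eqref{eq:x}, we also have $\sum_ky_k=\sum_\tau\varphi_\tau(x)$.

Let $S=\sum_{k\text{ inner}}|\tilde z^k_{l_k}|$. By (A), there is a level $\iota$ such that, at age $l_k$, all lower levels are idle and all higher levels are scheduled. By (B), the sum of $y_k$ over type $\tau$ is within $c(S+\eta)$ of $\varphi_\tau(\iota\eta)$. Likewise, $\sum_k|y_k|\le c(|\iota\eta|+S+\eta)$. As $\sum_\tau\varphi_\tau$ has slope at least $1$, we get $|x-\iota\eta|\le c(S+\eta)$. Therefore
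\begin{equation}\label{eq:y}
\Bigl|\sum_{k\text{ of type }\tau}y_k-\varphi_\tau(x)\Bigr|\le c(S+\eta),\qquad\sum_k|y_k|\le c(|x|+S+\eta).
\end{equation}

\emph{Induction step.} Suppose that the slots before $t$ are regular. All classes of type $\tau$ have the same filter $G_\tau$ in \eqref{eq:lin}, and $\|G_\tau\|_1\le c$. So, at times before $t$,
\[
\sum_{k\text{ inner}}|\tilde a_k|\le cX(t-1)+c\max_{t'<t}S(t')+C\mu(t),\qquad\sum_{k\text{ outer}}|\tilde a_k|\le C(\rho+\mu(t)).
\]
Insert the first bound in \eqref{eq:cell}, and use $\bar p_\tau\le c/n$ to absorb the maximum of $S$. This gives
\begin{equation}\label{eq:S}
\max_{t'\le t}S(t')\le\frac{cX(t-1)}n+C\mu(t).
\end{equation}
Since $\bar p_\tau\bar l_\tau\le c$, it also gives
\[
\Bigl|\sum_k\sum_{i<l_k}\tilde z_i^k(t)\Bigr|+S(t)\le cn^{3/4}+1<n-1 .
\]
By (B), the inner classes have $\sum\theta_km_k\ge n-1$ and $\sum(1-\theta_k)m_k\ge n-1$. The budget is therefore met by leaving idle only a part of the inner users of age $l_k$. So slot $t$ is regular.

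Finally, solve \eqref{eq:lin} for each $\tilde a_k$ and sum over $k$. Using \eqref{eq:v}, \eqref{eq:y} and \eqref{eq:S}, we obtain \eqref{eq:loop}. The bound on $\tilde a_\pm$ also follows from \eqref{eq:lin}.

\section{Proof of Lemma \ref{lem:avg}}\label{app:avg}
Here implied constants depend only on $\nu$. We take $1/J$, $D$ and $1/n$ smaller than $\beta_0^2$. Define
\[
\|f\|_{(t)}^2=h\sum_{0\le t'\le t}e^{-h(t-t')/2}|f(t')|^2 .
\]
Then $\sqrt h\,|f(t)|\le\|f\|_{(t)}\le2\max_{t'\le t}|f(t')|$. By Parseval's identity, a causal filter that is analytic on $|\zeta|\le e^{h/4}$ multiplies this norm by at most its supremum there.

By \eqref{eq:A}, the signal $-\sum_jH_j(f_j(x)+g_j)$ equals $x_{U(t)}(t/n)$. So \eqref{eq:loop} reads
\[
x(t)=x_{U(t)}(t/n)+e(t),\qquad e=\sum_j(H_j-\mathcal T_j)(f_j(x)+g_j)+Y^{-1}e_0 .
\]
Let $I(t)=\max_{t'\le t}\|x\|_{(t')}$, so that $X(t)\le c\sqrt n\,I(t)$. For large $n$, Lemma~\ref{lem:filter} and the hypothesis on $\mu$ give
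\[
\|e\|_{(t)}\le O(1/J)(I(t)+\rho)+cn^{-1/2}I(t)+C\mu(t)=O(1/J)\bigl(I(t)+R(t)\bigr).
\]
Also $\|x\|_{(t)}\le2R(t)+\|e\|_{(t)}$. For large $J$ we conclude that $I(t)\le3R(t)$ and $\|e\|_{(t)}=O(R(t)/J)$. This proves the bound on $X(t)$.

By Cauchy--Schwarz, the sum $h\sum|e|$ over a block, up to any time $t'$ in it, is $O(\beta^2R(t'))$. By \eqref{eq:A}, $U$ then moves by $O(\beta R(t'))$ within the block. Applying this to all blocks up to $m$ gives $R(t')\le2R_m$ in block $m$, for small $\beta_0$. So $|U-U^{(m)}|=O(\beta R_m)$ there.

Now sum \eqref{eq:A} over block $m$. Replacing $U$ by $U^{(m)}$ and dropping $e$ costs $O(\beta^2R_m)$. What remains is a Riemann sum of a $2\pi$-periodic function of $t/n$, whose size and Lipschitz constant are $O(R_m)$. It equals $\beta$ times the mean of that function, up to an error $O((D+\beta/n)R_m)$.

In this mean, the linear part of $f_j$ contributes $-\ii\kappa_jA_j$. This cancels the term $\ii\kappa_jA_j$ in $-\varpi_jA_j$. The other terms give $F(U^{(m)})$ and the forcing term in \eqref{eq:euler}. The total error is $O(\beta^2R_m)$, which is at most $\delta\beta R_m$ for small $\beta_0$.

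\section{Proof of Lemma \ref{lem:ode}}\label{app:ode}
All constants here are absolute, and $\nu,\delta$ are taken small enough. Write $F=(F_A,F_B)$. Since $\psi$ is even, $\langle\psi(\re(Ae^{\ii\vartheta}))e^{-\ii\vartheta}\rangle=0$. Since $\psi$ is $1$-Lipschitz,
\begin{equation}\label{eq:F}
|F_A+A|\le20|B|,\qquad|F_B+B/2|\le20\log(1+|A|+\nu|B|).
\end{equation}

\emph{Start.} By \eqref{eq:F}, $|F(U)|\le22|U|$. Summing \eqref{eq:euler} gives $|U^{(m)}|\le2.1\rho$ for $m\le m_*+1$, and then
\begin{equation}\label{eq:start}
\bigl|U^{(m_*+1)}-\rho(1,-\ii)\bigr|\le0.06\rho .
\end{equation}
From now on $m>m_*$, so there is no forcing.

\emph{Upper bounds.} By \eqref{eq:euler} and \eqref{eq:F}, with maxima taken over the indices up to $m$,
\[
\max|B|\le1+40\log(1+R_m)+2\delta R_m,\qquad\max|A|\le1+20\max|B|+\delta R_m .
\]
Hence $R_m\le\bar R$, where $\bar R\ge1$ does not depend on $\nu,\delta\le1/100$.

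Let $\bar r_m=\max_{m_*<m'\le m}|A^{(m')}|$, which is at least $0.94\rho$. We claim that $|B^{(m)}|\le50\bar r_m$. If this holds up to $m$, then $R_m\le53\bar r_m$, and
\[
|B^{(m+1)}|\le\bigl(50-25\beta+\beta(20+1000\nu+53\delta)\bigr)\bar r_m\le50\bar r_m .
\]
The claim follows by induction.

\emph{Polar form.} Write $A=re^{\ii\omega}$ and $B=(b_1-\ii b_2)e^{2\ii\omega}$. After a shift of $\vartheta$,
\[
x_U=r\cos\vartheta+\nu(b_1\cos2\vartheta+b_2\sin2\vartheta).
\]
Integration by parts gives
\[
\Psi(r):=\langle\psi(r\cos\vartheta)\cos2\vartheta\rangle=\frac r2\langle\psi'(r\cos\vartheta)\sin\vartheta\sin2\vartheta\rangle=\Bigl\langle\frac{r|\cos\vartheta|\sin^2\vartheta}{1+r|\cos\vartheta|}\Bigr\rangle .
\]
So $\Psi\ge0$, $\Psi'\ge0$, and $\Psi(r)\ge r/(3\pi)$ for $r\le1$.

Suppose that $U=U^{(m)}$ satisfies
\begin{equation}\label{eq:comp}
R_m\le\max(53,2\bar R)\,r .
\end{equation}
Expand $\psi(x_U)$ about $r\cos\vartheta$. Where $|\cos\vartheta|\ge\sqrt\nu$, use $|\psi''(y)|\le1/|y|$. On the remaining set, of measure $O(\sqrt\nu)$, use the Lipschitz bound. This gives
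\[
\frac1\nu\langle\psi(x_U)e^{-\ii\vartheta}\rangle=b_1\Psi'(r)-2\ii b_2\frac{\Psi(r)}r+O(\sqrt\nu\,r),\qquad\langle\psi(x_U)e^{-2\ii\vartheta}\rangle=\Psi(r)+O(\nu r).
\]
In particular, the phase $\omega$ moves at rate $20b_1\Psi'(r)/r+O(\sqrt\nu)$ under $F$.

The functions $r$ and $b_2$ of $U$ are smooth and homogeneous of degree one on $A\ne0$. Let $\dot r$ and $\dot b_2$ denote their increments from $m$ to $m+1$, divided by $\beta$. Taylor's formula and \eqref{eq:euler} yield
\begin{equation}\label{eq:polar}
\dot r=-r+40b_2\frac{\Psi(r)}r+O\bigl((\sqrt\nu+\delta)r\bigr),\qquad
\dot b_2=-\frac{b_2}2+20\Psi(r)+40b_1^2\frac{\Psi'(r)}r+O\bigl((\sqrt\nu+\delta)r\bigr).
\end{equation}

\emph{An invariant cone.} We prove by induction that
\[
b_2\ge r/2\qquad\text{and}\qquad r\ge\min(\bar r_m,1/2).
\]
Both hold at $m_*+1$ by \eqref{eq:start}. The second implies \eqref{eq:comp}, so \eqref{eq:polar} applies. Dropping the nonnegative term in $b_1^2$, we get
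\[
\dot b_2-\frac{\dot r}2\ge(r-b_2)\Bigl(\frac12+\frac{20\Psi(r)}r\Bigr)-O\bigl((\sqrt\nu+\delta)r\bigr).
\]
This is positive if $b_2\le3r/5$. If $b_2>3r/5$, a step of size $O(\beta r)$ cannot make $b_2-r/2$ negative. So the first inequality persists.

If $r\le1$, then $\dot r\ge(20/(3\pi)-1-O(\sqrt\nu+\delta))r\ge r$. If $r>1$, the next value of $r$ is at least $1/2$. So the second inequality persists too.

Thus $r$ grows by a factor of at least $1+\beta$ per step until it exceeds $1$, and it never returns below $1/2$. Since it starts from at least $0.94\rho$, the lemma follows.

\section{Proof of Theorem \ref{thm:main}}\label{app:main}
The equilibrium is non-degenerate, so $C^{OP,N}\to C^{RP}$ by Proposition~\ref{prop:opt}. Let $T_1=\lceil(2/h)\log(16\bar R)\rceil$. Call a time $t\ge T_1$ \emph{calm} if $\dev\le\eta$ throughout $[t-T_1,t]$.

\emph{Step 1: an event that excludes calm times.} Start from any state with $\dev\le\eta$, and take that time as the origin. Choose $T_2$, independent of $N$, so that each $t\ge T_2$ lies in a block with $m\beta\ge1+2\log(1/\rho)$ and has $g_1=g_2=0$ on $[t-T_1,t]$. For an integer $T_3$, consider the event
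\[
\mathcal E:\qquad\sum_k|\xi_k(t)-\xi_k^0(t)|\le\begin{cases}\eta,&0\le t<T_2,\\\mu_0,&T_2\le t<T_2+T_3.\end{cases}
\]
Put $\mu(t)=\eta$ for $t\le T_2$, and $\mu(t)=\mu_0$ afterwards.

On $\mathcal E$, Lemmas~\ref{lem:red}--\ref{lem:ode} apply up to time $T_2+T_3$, by induction on $t$. Indeed, suppose $X(t-1)\le n^{3/4}$. Lemma~\ref{lem:red} gives \eqref{eq:loop} up to $t$. The condition $\mu\le R/C$ holds up to $T_2$, because $R\ge\sqrt\eta$ and $\eta$ is small. It holds afterwards because $R(T_2)\ge1/2$ and $\mu_0$ is small. Lemmas~\ref{lem:avg} and~\ref{lem:ode} then give $R(t)\le2\bar R$, and so $X(t)\le c\sqrt n\le n^{3/4}$. Note that the choice of $\mu_0$ does not depend on $\eta$.

It follows that $|A(t)|\ge1/2-\delta\bar R\ge1/4$ for $T_2\le t\le T_2+T_3$. If such a time were calm, then $|x|\le\eta$ on $[t-T_1,t]$. By \eqref{eq:A}, we would have
\[
|A(t)|\le2\bar R(1-h/2)^{T_1}+c\eta<1/4 .
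\]
So on $\mathcal E$ there is no calm time in $[T_2,T_2+T_3]$.

\emph{Step 2: the probability of this event.} Apply Hoeffding's inequality to each of the $2^K$ signed sums of the $\xi_k(t)$. Given any past,
\begin{equation}\label{eq:hoef}
\Pr\Bigl(\sum_k|\xi_k(t)|>y\Bigr)\le2^Ke^{-2Ny^2/\Gamma^2}.
\end{equation}
For small $\eta$, we have $\sum_k|\xi^0_k(t)|\le\mu_0/2$. Since $\Gamma\le C$, there is $\chi>0$, \emph{independent of $\eta$}, with the following property. For $T_3=\lfloor e^{\chi N}\rfloor$ and large $N$, the second part of $\mathcal E$ has conditional probability at least $1/2$.

Now let $t<T_2$, and suppose that the requirements of $\mathcal E$ hold before $t$. By Lemma~\ref{lem:red}, $p_\pm a_\pm(t)$ is within $C\rho$ of $1$. So the target success mass $p_\pm a_\pm(t)+\xi_\pm^0(t)$ lies in $[0,a_\pm(t)]$. For integers $0\le b\le a$ with $a\ge1$, the standard entropy bound gives
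\[
\Pr\bigl(\mathrm{Bin}(a,p)=b\bigr)\ge\frac{e^{-a\,\mathrm{KL}(b/a\,\|\,p)}}{a+1}\ge\frac1{a+1}\exp\Bigl(-\frac{|b-ap|}{p(1-p)}\Bigr).
\]
Use this for the classes $\pm$, with the numbers of successes nearest to their targets. Use \eqref{eq:hoef}, with $y=\eta/2$, for the other classes, whose outcomes are conditionally independent of these. Multiplying over $t<T_2$ and recalling that $\sum_{k,t}|\xi_k^0(t)|\le C\sqrt\eta$, we obtain
\[
\Pr(\mathcal E)\ge\exp\bigl(-C\sqrt\eta\,N-o(N)\bigr).
\]
We now fix $\eta$ so small that $C\sqrt\eta<\chi/2$. Then $\Pr(\mathcal E)\ge e^{-\chi N/2}$ for large $N$, uniformly over the starting states with $\dev\le\eta$.

\emph{Step 3: calm times are rare.} Let the initial state be arbitrary. Call a calm time $t$ \emph{final} if there is no calm time in $[t+T_2,t+T_2+T_3]$. By Steps 1 and 2,
\[
\Pr(t\text{ is final})\ge e^{-\chi N/2}\Pr(t\text{ is calm}).
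\]
Any $T_3$ consecutive slots contain at most $T_2$ final times. Hence, for large $N$,
\[
\limsup_{T\to\infty}\frac1T\sum_{t<T}\Pr(t\text{ is calm})\le\frac{T_2e^{\chi N/2}}{T_3}\le\frac12 .
\]
A time $t\ge T_1$ that is not calm has $\dev>\eta$ somewhere in $[t-T_1,t]$. Therefore
\begin{equation}\label{eq:far}
\liminf_{T\to\infty}\frac1T\sum_{t<T}\E\,\dev(t)\ge\frac\eta{2(T_1+1)} .
\end{equation}

\emph{Step 4: the cost.} The network is now fixed, and implied constants may depend on it, but not on $N$. In every slot, regular or not, each non-marginal class satisfies
\[
\tilde a_k(t)=-\sum_{i<l_k+\theta_k}\tilde z_i^k(t)+O(d(t)).
\]
For every class, all $i\le l_k$ and all $t\ge l_k$,
\[
\tilde z_i^k(t)=p_k\tilde a_k(t-i)+\xi_k(t-i)+O\Bigl(\sum_{r=1}^{l_k}d(t-r)\Bigr).
\]
Substitute the second relation in the first. The resulting filter has a summable inverse, by \eqref{eq:stable} with $l_k+\theta_k$ in place of $l_k$. This bounds $\tilde a_k$ for the non-marginal classes, and $\sum_k\tilde a_k=0$ bounds it for the marginal one. Since $\E|\xi_k(t)|=O(N^{-1/2})$, we get
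\[
\frac1T\sum_{t<T}\E\,\dev(t)=O\Bigl(\frac1T\sum_{t<T}\E\,d(t)+N^{-1/2}+\frac1T\Bigr).
\]
By \eqref{eq:far}, the quantity $\liminf_T\frac1T\sum_{t<T}\E\,d(t)$ is at least a positive constant for all large $N$. Proposition~\ref{prop:lag} gives $\liminf_NC^{WI,N}>C^{RP}$, which completes the proof.

\end{document}
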